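\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Q}{\mathbb{T}^{n}\times(0,\infty)}
\newcommand{\cQ}{\mathbb{T}^{n}\times[0,\infty)}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Asymptotic concavity and large time behavior]
{Asymptotic concavity and large time behavior\\
of degenerate viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

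\begin{abstract}
We give a short proof of the theorem of Cagnetti, Gomes, Mitake and Tran on
large time convergence for degenerate viscous Hamilton--Jacobi equations with
uniformly convex Hamiltonians. One application of the second derivative test
shows that solutions become concave in time as $t\to\infty$. Convergence
follows because a bounded concave function on the line is constant. The
argument treats a general diffusion matrix directly and, with one more term in
the test function, covers weakly coupled systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the viscosity solutions of
\begin{equation}\label{eq:HJ}
u_t+H(x,Du)=\tr\big(A(x)D^2u\big)\qquad\text{in }\Q,
\end{equation}
where $\T^n=\R^n/\Z^n$, the Hamiltonian $H(x,p)$ is uniformly convex in $p$,
and the symmetric matrix $A(x)$ is nonnegative but may be singular. Cagnetti,
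Gomes, Mitake and Tran \cite{CGMT} proved that
\begin{equation}\label{eq:limit}
\|u(\cdot,t)-(v-ct)\|_{L^\infty(\T^n)}\to0\quad\text{as }t\to\infty
\end{equation}
for some solution $(v,c)$ of the \emph{ergodic problem}
\begin{equation}\label{eq:ergodic}
H(x,Dv)=\tr\big(A(x)D^2v\big)+c\qquad\text{in }\T^n.
\end{equation}
Our purpose is to give an elementary proof of this result.

For first order equations ($A\equiv0$), convergence goes back to Namah and
Roquejoffre \cite{NR} and to Fathi \cite{F}, whose dynamical approach was
extended by Davini and Siconolfi \cite{DS}. Barles and Souganidis \cite{BS1}
found a PDE proof, which shows that solutions are asymptotically monotone in
time, and Barles, Ishii and Mitake \cite{BIM} simplified it. For uniformly
parabolic equations, convergence is a consequence of the strong maximum
principle \cite{BS2}. Ley and Nguyen \cite{LN} combined these two PDE
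arguments. They allow fully nonlinear equations, but require an ellipticity
type condition away from the set where the diffusion vanishes.

When no condition is placed on the degeneracy, the only earlier proof known to
us is that of \cite{CGMT}; see also the lecture notes \cite{LMT}. It rests on
the nonlinear adjoint method of Evans \cite{E}. The time derivative of a
regularized solution is written as an integral against the solution of an
adjoint equation. This integral is then controlled through several weighted
estimates on the gradient and the Hessian of the difference between the
regularized solution and a solution of a regularized ergodic problem.

The proof below replaces these steps by one pointwise estimate. It involves no
adjoint equation, no integral estimate and no rate for the vanishing viscosity
limit. It also needs no solution of \eqref{eq:ergodic} in advance: the
solvability of the ergodic problem comes out of the argument.

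\subsection{Key Ideas}
We estimate second differences in time instead of the time derivative. For
smooth initial data we show that
\begin{equation}\label{eq:concave}
u(x,t+h)+u(x,t-h)-2u(x,t)\le C\,\frac{h^{4/3}}{t^{1/3}}
\qquad\text{for } x\in\T^n,\ t\ge1,\ 0<h<t.
\end{equation}
Any limit at $t=\infty$ of time translates of $u+ct$ is then concave in
$t\in\R$. It is also bounded, so it does not depend on $t$, and
\eqref{eq:limit} follows.

To obtain \eqref{eq:concave}, we maximize
\[
u(x,(1+\ep)t)+u(y,(1-\ep)t)-2u(z,t)
\]
with quadratic penalties on $x+y-2z$ and on $x-y$. The two dilations of time
multiply $A^{1/2}$ by $\sqrt{1+\ep}$ and $\sqrt{1-\ep}$. These perturbations
cancel to first order in the variable $x+y-2z$, which can therefore be
penalized strongly. They do not cancel in $x-y$, and there the penalty has to
be weaker. At a maximum point, however, $x-y$ is a small multiple of the
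difference of the gradients at $x$ and $y$, so the uniform convexity of $H$
absorbs the errors it causes. What remains is an error of order $\ep^{4/3}$
per unit time, and this is \eqref{eq:concave} with $h=\ep t$.

Several ingredients have a long history. Maximum principles in three variables
were used for concavity by Korevaar \cite{K}, and for semiconcavity in space by
Ishii and Lions \cite{IL}. Changes of time were used by Buckdahn, Cannarsa and
Quincampoix \cite{BCQ} and by Buckdahn, Huang and Li \cite{BHL} to prove
semiconcavity in $(x,t)$ for stochastic control problems with a finite horizon.
Giving different weights to $A^{1/2}$ at different points is familiar from
Lipschitz estimates; see \cite{AT}. The passage from an asymptotic inequality
to convergence is that of \cite{BS1}, with concavity in place of monotonicity.
To our knowledge, what is new is the decaying bound \eqref{eq:concave} for
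degenerate diffusions and its use for \eqref{eq:limit}.

\subsection{Main Results}
The hypotheses are those of \cite{CGMT}. For some $\theta,C>0$,
\begin{itemize}
\item[(H1)] $H\in C^2(\T^n\times\R^n)$ and $D^2_{pp}H\ge2\theta I_n$;
\item[(H2)] $|D_xH(x,p)|\le C(1+|p|^2)$;
\item[(H3)] $A\in C^2(\T^n)$, and each $A(x)$ is a symmetric nonnegative
$n\times n$ matrix.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{CGMT}}]\label{thm:main}
Assume {\rm(H1)--(H3)}, and let $u$ solve \eqref{eq:HJ} with
$u(\cdot,0)=u_0\in C(\T^n)$. Then \eqref{eq:limit} holds for some solution
$(v,c)\in C(\T^n)\times\R$ of \eqref{eq:ergodic}.
\end{thm}

The second result concerns the weakly coupled system
\begin{equation}\label{eq:system}
(u_i)_t+H_i(x,Du_i)+\sum_{j=1}^m c_{ij}u_j=\tr\big(A_i(x)D^2u_i\big)
\quad\text{in }\Q,\quad 1\le i\le m,
\end{equation}
whose coupling constants satisfy
\begin{itemize}
\item[(H4)] $c_{ii}>0$, $c_{ij}\le0$ for $j\ne i$, and $\sum_jc_{ij}=0$, for
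every $i$.
\end{itemize}

\begin{thm}\label{thm:system}
Assume {\rm(H4)} and that each $(H_i,A_i)$ satisfies {\rm(H1)--(H3)}. Let
$(u_1,\dots,u_m)$ solve \eqref{eq:system} with continuous initial data. Then
there are $\lam_i\in\R$ and $v_i\in C(\T^n)$ such that
$u_i(\cdot,t)+\lam_it\to v_i$ uniformly as $t\to\infty$, and
\begin{equation}\label{eq:ergodic-system}
H_i(x,Dv_i)+\sum_{j=1}^m c_{ij}v_j=\tr\big(A_i(x)D^2v_i\big)+\lam_i
\quad\text{in }\T^n,\quad 1\le i\le m.
\end{equation}
Moreover, $\lam_1=\dots=\lam_m$ if $(c_{ij})$ is irreducible, and more
generally whenever \eqref{eq:ergodic-system} admits some continuous solution
with the same constant in all the equations.
\end{thm}

In \cite[Theorem 1.2]{CGMT} the conclusion is stated with a single constant
$c$. Theorem \ref{thm:system} gives that conclusion whenever the ergodic
problem appearing in it is solvable, that is, in every case in which it can
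hold. Hypothesis (H4) alone does not ensure this. For two uncoupled systems of
two equations, with $H_1=H_2=|p|^2$, $H_3=H_4=|p|^2+1$ and zero initial data,
the solution is $(0,0,-t,-t)$.

\medskip
Theorem \ref{thm:main} is proved in Section \ref{sec:scalar}, with the key
estimate in Subsection \ref{sec:key}. Theorem \ref{thm:system} is proved in
Section \ref{sec:system}.

\section{Degenerate Viscous Hamilton--Jacobi Equations}\label{sec:scalar}

We assume (H1)--(H3) in this section. Functions on $\T^n$ are identified with
periodic functions on $\R^n$, $\|\cdot\|$ is the supremum norm on $\T^n$, and
matrices carry the Frobenius norm. For $u_0\in C^\infty(\T^n)$ and
$\eta\in(0,1)$, set $\sig=(A+\eta I_n)^{1/2}$ and consider
\[
{\rm(A)}_\eta\qquad
\begin{cases}
w_t+H(x,Dw)=\tr\big(\sig(x)^2D^2w\big)&\text{in }\Q,\\
w(\cdot,0)=u_0&\text{on }\T^n.
\end{cases}
\]
The letter $C$ denotes constants that depend only on the equation and on
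$u_0$. In particular, they depend neither on $\eta$ nor on time. We quote
three standard facts.

\begin{itemize}
\item[(S1)] The matrix $\sig$ is of class $C^2$, and $|\sig|+|D\sig|\le C$
\cite[Theorem 5.2.3]{SV}.
\item[(S2)] The uniformly parabolic problem (A)$_\eta$ has a unique classical
solution, which exists as long as $w$ and $Dw$ stay bounded
\cite[Chapter 7]{L}. By Schauder theory, $Dw$ is $C^2$ in $x$ and $C^1$ in $t$
for $t>0$.
\item[(S3)] Viscosity solutions are stable under locally uniform convergence
of the solutions and of the equations. If $u,\tilde u$ are continuous
solutions of \eqref{eq:HJ} and one of them is Lipschitz, then
$\|u(\cdot,t)-\tilde u(\cdot,t)\|$ is nonincreasing in $t$. See
\cite[Sections 6 and 8]{CIL} and \cite[Section 2.1]{LN}. (The Lipschitz bound
keeps the gradients in the comparison argument bounded, so the growth of $H$
plays no role.)
\end{itemize}

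The next two propositions are also standard. We include their proofs, by
Bernstein's method and by subadditivity, to keep the argument complete.

\begin{prop}\label{prop:lip}
The solution of {\rm(A)}$_\eta$ is global, and $|w_t|+|Dw|\le C$.
\end{prop}

\begin{proof}
The functions $u_0\pm Ct$ are a supersolution and a subsolution, so
$\|w(\cdot,h)-u_0\|\le Ch$. Comparing $w$ with $w(\cdot,\cdot+h)$ gives
$|w_t|\le C$. The function $\varphi=|Dw|^2/2$ satisfies
\begin{equation}\label{eq:bernstein}
\varphi_t+D_pH\cdot D\varphi-\tr(\sig^2D^2\varphi)+|\sig D^2w|^2
=-D_xH\cdot Dw+2\sum_{k}w_{x_k}\tr(\sig_{x_k}\sig D^2w).
\end{equation}
Let $P$ be the maximum of $|Dw|$ on $\T^n\times[0,T]$, where $T$ is less than
the existence time. If $P$ is attained at $t=0$, then $P\le C$. Otherwise, at
a maximum point, \eqref{eq:bernstein}, (H2) and (S1) give
$|\sig D^2w|^2\le C(1+P^3)+CP|\sig D^2w|$, and hence
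$|\sig D^2w|\le C(1+P^{3/2})$. At the same point, by (H1),
\begin{equation}\label{eq:coercive}
\frac\theta2P^2-C\le H(x,Dw)=\tr(\sig^2D^2w)-w_t\le C(1+P^{3/2}).
\end{equation}
Thus $P\le C$, and $w$ is global by (S2).
\end{proof}

By the Arzel\`a--Ascoli theorem and (S3), $w$ converges locally uniformly as
$\eta\to0$ to the unique solution $u$ of \eqref{eq:HJ} with datum $u_0$, and
$u$ is Lipschitz on $\cQ$. If a continuous datum is approximated uniformly by
smooth ones, (S3) shows that the corresponding solutions converge uniformly on
$\cQ$ to the unique solution with that datum. In particular, the contraction
property in (S3) holds for any two continuous solutions.

\begin{prop}\label{prop:bounded}
If $u_0\in C^\infty(\T^n)$, then $u+ct$ is bounded for some $c\in\R$.
\end{prop}

\begin{proof}
Let $k(t)=u(0,t)-u_0(0)$. The Lipschitz bound gives
$\|u(\cdot,t)-u_0-k(t)\|\le C$. Applying (S3) to the solutions
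$u(\cdot,t+\cdot)$ and $u+k(t)$, we get
\begin{equation}\label{eq:additive}
|k(t+s)-k(t)-k(s)|\le C\qquad\text{for }s,t\ge0.
\end{equation}
So $k+C$ is subadditive and $k-C$ is superadditive. By Fekete's lemma,
$-c:=\lim_{t\to\infty}k(t)/t$ exists and $k(t)-C\le-ct\le k(t)+C$ for all $t$.
\end{proof}

\subsection{Asymptotic Concavity and Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:main} is a consequence of the following estimate, which we
prove in the next subsection.

\begin{thm}[Asymptotic Concavity]\label{thm:concave}
If $u_0\in C^\infty(\T^n)$, then $u$ satisfies \eqref{eq:concave}.
\end{thm}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Suppose first that $u_0$ is smooth. Since $u+ct$ is bounded and Lipschitz,
there are $t_l\to\infty$ such that
\[
u(x,t_l+t)+c(t_l+t)\to U(x,t)\quad\text{locally uniformly on }\T^n\times\R.
\]
By Theorem \ref{thm:concave}, $U(x,t+h)+U(x,t-h)\le2U(x,t)$ for all $t\in\R$
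and $h>0$. The continuous function $U(x,\cdot)$ is therefore concave and
bounded on $\R$, hence constant. Write $U(x,t)=v(x)$. By stability, $(v,c)$
solves \eqref{eq:ergodic}. Then $v-ct$ solves \eqref{eq:HJ}, so
$\|u(\cdot,t)+ct-v\|$ is nonincreasing. It tends to $0$ along $t_l$, which
proves \eqref{eq:limit}.

For $u_0\in C(\T^n)$, take smooth $u_0^k\to u_0$ uniformly, and let
$(v^k,c^k)$ be the pairs just obtained. By (S3), all the $c^k$ equal one
number $c$, and $\|v^k-v^l\|\le\|u_0^k-u_0^l\|$. Thus $v^k$ converges
uniformly to a solution $v$ of \eqref{eq:ergodic}, and
\[
\limsup_{t\to\infty}\|u(\cdot,t)+ct-v\|\le\|u_0-u_0^k\|+\|v^k-v\|\to0
\quad\text{as }k\to\infty.\qedhere
\]
\end{proof}

\subsection{Convergence Mechanism: Proof of Theorem \ref{thm:concave}}
\label{sec:key}

\begin{proof}[Proof of Theorem {\rm\ref{thm:concave}}]
Fix $T\ge1$ and $0<h<T$. Put $\ep=h/T$ and $\del=\ep^{2/3}$, so that
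$\ep\le\del\le1$ and $\ep^2=\del^3$. Let $w$ solve (A)$_\eta$. For
$x,y,z\in\R^n$ and $t\in[0,T]$, define
\begin{gather*}
\Phi(x,y,z,t)=w(x,(1+\ep)t)+w(y,(1-\ep)t)-2w(z,t)-\psi(x,y,z)-\gam t,\\
\psi(x,y,z)=\frac{|x+y-2z|^2}{2\del^2}+\frac{K|x-y|^2}{2\del}.
\end{gather*}
The numbers $K\ge1$ and $\gam>0$ will be chosen below, and the constants $C$
do not depend on them. The function $\Phi$ is invariant under a common integer
translation of $x,y,z$, and tends to $-\infty$ as $|x-z|+|y-z|\to\infty$. So
it has a maximum point $(x,y,z,t)$. We claim that $t=0$ for suitable $K$ and
$\gam$.

Suppose that $t>0$. Let $p,q,r$ be the gradients and $X,Y,Z$ the Hessians of
$w$ at $(x,(1+\ep)t)$, $(y,(1-\ep)t)$, $(z,t)$, respectively. Proposition
\ref{prop:lip} gives $|p|,|q|,|r|\le C$. Set
\[
\rho=|p-q|,\qquad \cE=\frac{\rho^2}{K}+K\del^2,
\]
and note that $\del^2\le\cE$ and $\del\rho\le\cE$.

\smallskip
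\noindent\emph{First derivatives.}
Since the spatial gradient of $\Phi$ vanishes,
\[
p+q=2r,\qquad x+y-2z=\del^2r,\qquad x-y=\frac{\del}{2K}(p-q).
\]
As $d:=|x-z|+|y-z|\le|x+y-2z|+|x-y|$, we obtain
\begin{equation}\label{eq:distance}
|x-y|\le\frac{C\del\rho}{K},\qquad d\le C\Big(\del^2+\frac{\del\rho}{K}\Big).
\end{equation}
By (H1), $H(z,p)+H(z,q)-2H(z,r)\ge\theta\rho^2/2$. Since $H$ is locally
Lipschitz, it follows that
\begin{equation}\label{eq:first}
(1+\ep)H(x,p)+(1-\ep)H(y,q)-2H(z,r)
\ge\frac\theta2\rho^2-Cd-C\ep\rho\ge\frac\theta2\rho^2-C\cE.
\end{equation}

\smallskip
\noindent\emph{Second derivatives.}
Let $\al=\sqrt{1+\ep}$ and $\beta=\sqrt{1-\ep}$, so that
$|\al+\beta-2|\le\ep^2$ and $|\al-\beta|\le2\ep$. For each coordinate vector
$e_k$ of $\R^n$, the second derivative of $\Phi$ in the direction
$(\al\sig(x)e_k,\beta\sig(y)e_k,\sig(z)e_k)$ is nonpositive. Summing over $k$,
we find
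\begin{equation}\label{eq:second}
(1+\ep)\tr(\sig(x)^2X)+(1-\ep)\tr(\sig(y)^2Y)-2\tr(\sig(z)^2Z)\le S,
\end{equation}
where, by (S1), \eqref{eq:distance} and $\ep^2=\del^3$,
\begin{equation}\label{eq:S}
\begin{aligned}
S&:=\frac1{\del^2}|\al\sig(x)+\beta\sig(y)-2\sig(z)|^2
+\frac K\del|\al\sig(x)-\beta\sig(y)|^2\\
&\le\frac{C}{\del^2}(d^2+\ep^4)+\frac{CK}{\del}(|x-y|^2+\ep^2)\le C\cE.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Time derivative.}
We have $\Phi_t\ge0$. Using the equation at the three points together with
\eqref{eq:first}--\eqref{eq:S}, we get, for a constant $C_1$ independent of
$K$ and $\gam$,
\begin{equation}\label{eq:gamma}
\gam\le-\frac\theta2\rho^2+C_1\Big(\frac{\rho^2}{K}+K\del^2\Big).
\end{equation}
This is false if $K\ge2C_1/\theta$ and $\gam=2C_1K\del^2$. With such a choice,
the claim holds.

\smallskip
It remains to bound $\Phi$ at $t=0$. Adding and subtracting
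$2u_0(\frac{x+y}2)$, we see that
\begin{equation}\label{eq:initial}
u_0(x)+u_0(y)-2u_0(z)\le C_2|x-y|^2+C_2|x+y-2z|
\le\psi(x,y,z)+C_2^2\del^2,
\end{equation}
where $C_2$ depends only on $u_0$, provided that $K\ge2C_2$. Fix
$K=\max\{1,2C_1/\theta,2C_2\}$. Then $\Phi(x,x,x,T)\le C_2^2\del^2$ for every
$x$, that is,
\[
w(x,T+h)+w(x,T-h)-2w(x,T)\le(C_2^2+2C_1KT)\Big(\frac hT\Big)^{4/3}.
\]
Letting $\eta\to0$ gives \eqref{eq:concave} at time $T$.
\end{proof}

\begin{rem}
For smooth data, \eqref{eq:concave} implies $|u_t+c|\le Ct^{-1/4}$ wherever
$u_t$ exists and $t\ge2$. This is the exponent obtained in \cite{CGMT} for the
regularized equation. Indeed, let $f(t)=u(x,t)+ct$ and
$Q(h)=(f(t+h)-f(t))/h$. For $0<h\le t^{1/4}$, \eqref{eq:concave} bounds both
$Q(h)-Q(h/2)$ and $Q(-h/2)-Q(-h)$ from above by $C(h/t)^{1/3}$. Summing over
$h,h/2,h/4,\dots$ and using that $f$ is bounded, we get
$|f'(t)|\le C/h+C(h/t)^{1/3}$. Now take $h=t^{1/4}$.
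\end{rem}

\section{Weakly Coupled Systems of Hamilton--Jacobi Equations}
\label{sec:system}

We now work under the hypotheses of Theorem \ref{thm:system}, and write
$u=(u_1,\dots,u_m)$ and $\|u\|=\max_i\|u_i\|$. Let $N\subset\R^m$ be the kernel
of the matrix $(c_{ij})$. It contains $(1,\dots,1)$, and adding an element of
$N$ to a solution gives another solution. By (H4),
\begin{equation}\label{eq:coupling}
\sum_jc_{ij}g_j=\sum_{j\ne i}|c_{ij}|(g_i-g_j)\qquad\text{for all }g\in\R^m.
\end{equation}
For a smooth datum $u_0$, let $w=(w_1,\dots,w_m)$ solve \eqref{eq:system} with
$A_i$ replaced by $\sig_i^2$, where $\sig_i=(A_i+\eta I_n)^{1/2}$. Facts (S2)
and (S3) hold for such monotone systems as well; see \cite{L,IK}. In the
comparison argument one maximizes over the index too, and
\eqref{eq:coupling} gives the coupling term the right sign.

\begin{prop}\label{prop:lip-system}
The solution $w$ is global, and
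$|(w_i)_t|+|Dw_i|+|\sum_jc_{ij}w_j|\le C$ for each $i$.
\end{prop}

\begin{proof}
Comparison gives $|(w_i)_t|\le C$, as in Proposition \ref{prop:lip}. Let $P$
be the maximum of $|Dw_i|$ over $i$ and $\T^n\times[0,T]$, and let
$g_i=\sum_jc_{ij}w_j$. By the equation, $g_i\le C$ at a maximum point of
$w_i(\cdot,t)$, and $g_i\ge-C$ at a minimum point. Since $|Dg_i|\le CP$, we
have $|g_i|\le C(1+P)$ on $\T^n\times[0,T]$.

The identity \eqref{eq:bernstein} for $w_i$ has the additional term
$\sum_jc_{ij}Dw_j\cdot Dw_i$ on its left side. By \eqref{eq:coupling}, this
term is nonnegative at an index and a point where $P$ is attained. If that
point has $t>0$, then $|\sig_iD^2w_i|\le C(1+P^{3/2})$ there. As in
\eqref{eq:coercive}, we get $\theta P^2/2\le C(1+P^{3/2})+|g_i|$, and so
$P\le C$.
\end{proof}

As in Section \ref{sec:scalar}, $w$ converges locally uniformly as $\eta\to0$
to the Lipschitz solution $u$ of \eqref{eq:system}. Existence, uniqueness and
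the contraction property then extend to continuous data.

\begin{prop}\label{prop:bounded-system}
If $u_0$ is smooth, then $u+\lam t$ is bounded for some $\lam\in N$.
\end{prop}

\begin{proof}
The sums $\sum_jc_{ij}u_j$ are bounded, so $u(0,t)-u_0(0)$ stays within a
bounded distance of its orthogonal projection $k(t)$ onto $N$. Hence
$\|u(\cdot,t)-u_0-k(t)\|\le C$. Comparing the solutions $u(\cdot,t+\cdot)$ and
$u+k(t)$ gives \eqref{eq:additive}. By Fekete's lemma in each component,
$-\lam:=\lim_{t\to\infty}k(t)/t\in N$ exists and $k(t)+\lam t$ is bounded.
\end{proof}

\subsection{Asymptotic Concavity and Proof of Theorem \ref{thm:system}}

\begin{thm}\label{thm:concave-system}
If $u_0$ is smooth, then each $u_i$ satisfies \eqref{eq:concave}.
\end{thm}

\begin{proof}[Proof of Theorem {\rm\ref{thm:system}}]
Let $u_0$ be smooth. By Proposition \ref{prop:bounded-system} and Theorem
\ref{thm:concave-system}, the translates of $u+\lam t$ along some sequence
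$t_l\to\infty$ converge to a limit whose components are bounded and concave
in $t\in\R$. The limit is thus a function $v(x)$. Since $\lam\in N$, stability
shows that $v$ solves \eqref{eq:ergodic-system}, and $v-\lam t$ solves
\eqref{eq:system}. The contraction property now gives the full convergence,
and extends it to continuous data, exactly as in the proof of Theorem
\ref{thm:main}.

If $\lam_i$ is a largest component of $\lam\in N$, then \eqref{eq:coupling}
gives $\lam_j=\lam_i$ whenever $c_{ij}\ne0$. So all the components are equal
when $(c_{ij})$ is irreducible. Finally, suppose that $\tilde v$ solves
\eqref{eq:ergodic-system} with one constant $c$ in all the equations. Then
$(\tilde v_i-ct)_i$ solves \eqref{eq:system}, so each $u_i+ct$ is bounded and
$\lam_i=c$.
\end{proof}

\subsection{Convergence Mechanism: Proof of Theorem \ref{thm:concave-system}}

The dilations of time also perturb the coupling. We absorb this error by
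adding a small square to $\Phi$. It is a pointwise counterpart of the integral
estimate for the coupling terms in \cite[Section 3.2]{CGMT}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:concave-system}}]
Replacing $H_i$ by $H_i-\lam_i$ and $u$ by $u+\lam t$, we may assume that $u$
is bounded. Take $T,h,\ep,\del,\psi$ as in Subsection \ref{sec:key}, and take
$\eta$ so small that $\|w(\cdot,t)-u(\cdot,t)\|\le1$ for $t\le2T$. Then
$|w_j|\le C$ at all the points used below. Define
\begin{gather*}
E_j=w_j(x,(1+\ep)t)+w_j(y,(1-\ep)t)-2w_j(z,t),\\
F_j=w_j(x,(1+\ep)t)-w_j(y,(1-\ep)t),\qquad
\Phi_j=E_j+\frac\del2F_j^2-\psi-\gam t.
\end{gather*}
Let the maximum of $\Phi_j$ over $j$ and $(\R^n)^3\times[0,T]$ be attained at
the index $i$ and the point $(x,y,z,t)$, and suppose that $t>0$.

Let $s$ be the value of $\del F_i$ at this point, so that $|s|\le C\del$. We
have $\frac\del2F_i^2\ge sF_i-\frac{s^2}{2\del}$ everywhere, with equality at
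the point. Hence the same point maximizes
\[
\Psi=(1+s)w_i(x,(1+\ep)t)+(1-s)w_i(y,(1-\ep)t)-2w_i(z,t)-\psi-\gam t.
\]
Let $p,q,r,X,Y,Z$ be the derivatives of $w_i$ as before. This time set
$\rho=|p-q|+\del$ and $\cE=\rho^2/K+K\del^2$, and let
\[
a=(1+s)(1+\ep)=1+(s+\ep)+s\ep,\qquad b=(1-s)(1-\ep)=1-(s+\ep)+s\ep.
\]

\smallskip
\noindent\emph{First derivatives.}
Since the spatial gradient of $\Psi$ vanishes,
\[
p+q+s(p-q)=2r,\qquad x+y-2z=\del^2r,\qquad
x-y=\frac{\del}{2K}\big(p-q+s(p+q)\big).
\]
So \eqref{eq:distance} still holds, and $|r-\frac{p+q}2|\le C\del\rho$. Using
(H1), $|s+\ep|\le C\del$ and $|s\ep|\le C\del^2$, we get
\begin{equation}\label{eq:first-system}
\begin{aligned}
aH_i(x,p)+bH_i(y,q)-2H_i(z,r)
&\ge\frac\theta2|p-q|^2-C(d+\del\rho+\del^2)\\
&\ge\frac\theta2\rho^2-C\cE.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Second derivatives.}
We differentiate $\Psi$ twice in the same directions as before, with $\sig_i$
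in place of $\sig$. The bound \eqref{eq:S} used only (S1) and
\eqref{eq:distance}, so
\begin{equation}\label{eq:second-system}
a\tr(\sig_i(x)^2X)+b\tr(\sig_i(y)^2Y)-2\tr(\sig_i(z)^2Z)\le S\le C\cE.
\end{equation}

\smallskip
\noindent\emph{Coupling terms.}
For each $j$, the inequality $\Phi_i\ge\Phi_j$ reads
\[
E_i-E_j\ge\frac\del2(F_j^2-F_i^2)=\frac\del2(F_i-F_j)^2-s(F_i-F_j).
\]
Therefore $G_j:=E_j+(s+\ep)F_j$ satisfies
\[
G_i-G_j\ge\frac\del2(F_i-F_j)^2+\ep(F_i-F_j)\ge-\frac{\ep^2}{2\del}
=-\frac{\del^2}2.
\]
By \eqref{eq:coupling},
\begin{multline}\label{eq:coupling-bound}
\sum_jc_{ij}\big[aw_j(x,(1+\ep)t)+bw_j(y,(1-\ep)t)-2w_j(z,t)\big]\\
\ge\sum_jc_{ij}G_j-C|s\ep|\ge-C\del^2.
\end{multline}

\smallskip
\noindent\emph{Time derivative.}
We insert the $i$-th equation at the three points into $\Psi_t\ge0$. By
\eqref{eq:first-system}--\eqref{eq:coupling-bound}, this gives
\eqref{eq:gamma} with a new constant $C_1$. So $t=0$ if $K\ge2C_1/\theta$ and
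$\gam=2C_1K\del^2$.

\smallskip
At $t=0$ we have $\frac\del2F_i^2\le C|x-y|^2$. After enlarging $C_2$, we may
therefore add this term to the left side of \eqref{eq:initial}. With
$K=\max\{1,2C_1/\theta,2C_2\}$, we conclude that
$\Phi_j(x,x,x,T)\le C_2^2\del^2$ for all $j$ and $x$. Dropping the nonnegative
term $\frac\del2F_j^2$ and letting $\eta\to0$ gives \eqref{eq:concave} for
$u_j$.
\end{proof}

\end{document}
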